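# Exact Wavenumber Selection in the Quench-Induced Phase Separation of a Two-Species Bose Gas at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the many-body onset of phase separation in a one-dimensional binary Bose gas at arbitrary repulsion. The gas is held on a ring at fixed density and quenched from the miscibility threshold to slightly above it. We prove that, for large atom numbers, the exact evolution converges in norm to that of a quadratic magnon Hamiltonian, with coefficients fixed by the Lieb-Liniger energy $e(\gamma)$. The dominant wavenumber lies below its mean-field value at every coupling, by the factor $\sqrt{\gamma e'/(2e-\gamma e')}$, and the growth rate is multiplied by $e'(\gamma)<1$. We also obtain the limiting distribution of single-shot images and the time dependence of their variance.

## I. Introduction

Demixing of two-component Bose gases has been observed since the first experiments on hyperfine mixtures [1]. Recent experiments reach the nonlinear stage of the instability [2] and realize the magnetic solitons of weakly immiscible mixtures [3]. The standard description is mean-field (MF) theory, which predicts a band of unstable modes and a fastest growing wavenumber $k_{\max}$ [4,5].

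Mistakidis, Katsimiga, Kevrekidis and Schmelcher [6] studied the quench beyond MF theory by simulating up to 100 trapped atoms. They found that the many-body (MB) dynamics selects a smaller $k_{\max}$ than MF theory, and that the variance of single-shot images grows as filaments form. These findings are numerical. They do not give the dependence of the shift on the coupling, or show whether it survives in large systems.

Exact results exist when all couplings are equal, where the gas is an integrable ferromagnet. Its magnon mass was studied in Refs. [7,8], and Ristivojevic expressed it through $e(\gamma)$ [9]. The local pair correlation is $e'(\gamma)$ [10]. For unequal couplings, there are Monte Carlo results for spin sound in the miscible phase [11], strong-coupling spin chains [12], and recent ground-state results for a condensate mixed with a Tonks-Girardeau gas [13]. Rigorous derivations of effective dynamics for mixtures [14], for Bogoliubov fluctuations [15] and for contact interactions [16] rely on a condensate and on a coupling that is scaled down with the atom number.

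Here we treat the quench away from the integrable point at fixed density and fixed coupling, without assuming a condensate. One might guess the answer by inserting the coefficients of Refs. [9,10] into spin-wave theory. We prove that the full Schrödinger evolution obeys this description, including in the unstable case. It follows that the reduction of $k_{\max}$ persists for large systems at every coupling. To our knowledge, neither statement has been established before.

Section II introduces the model. Section III gives the results for the instability, the single-shot images and the correlations, and Sec. IV summarizes them. The proofs are in Appendices A to D.

## II. Setup and many-body representation

We consider $N$ bosons with internal states $A$ and $B$ on a ring of length $L$. In units $\hbar=2m=1$,

$$
H=-\sum_j\partial_j^2+\sum_{i<j}g_{\sigma_i\sigma_j}\,\delta(x_i-x_j),\qquad g_{AA}=g_{BB}=g,\quad g_{AB}=g+\delta g. \tag{1}
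$$

Let $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. Initially $\delta g=0$, and the gas is in its spatial ground state with all atoms in $|+\rangle$. This is the state produced by a $\pi/2$ pulse on a single-species gas, as in Ref. [1]. At $t=0$ we switch on $\delta g$, and we denote the evolved state by $\Psi(t)$.

The filament width scales as $|\delta g|^{-1/2}$ and the growth time as $|\delta g|^{-1}$. We therefore take $N\to\infty$ with

$$
n=N/L,\qquad \gamma=\frac{mg}{\hbar^2n}>0,\qquad \kappa=L^2\delta g,\qquad \tau=t/L^2 \tag{2}
$$

fixed. None of these parameters needs to be small.

Write $H=H_c-\tfrac12\delta g\,V$. Here $H_c$ is the spin-independent Lieb-Liniger Hamiltonian with coupling $2c=g+\delta g/2$, and $V=\sum_{i<j}\sigma_i^z\sigma_j^z\delta(x_i-x_j)$. Let $\Psi_0$ be the spatial ground state of $H_c$, with energy $E_0=E_{\rm kin}+E_{\rm int}$. We use two established facts about the single-species gas.

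1. The Bethe states form a complete orthogonal basis [17,18]. They are labeled by strictly increasing $I_j\in\mathbb Z+(N+1)/2$. Their rapidities $k_1<\dots<k_N$ solve
$$
Lk_j+\sum_l\theta(k_j-k_l)=2\pi I_j,\qquad \theta(k)=2\arctan(k/c). \tag{3}
$$
The energy is $\sum k_j^2$ and the momentum is $\sum k_j$. The ground state has $I_j^0=j-(N+1)/2$. It is strictly positive, and is a finite sum of plane waves in each ordering of the atoms.

2. $E_0/N\to n^2e(\gamma)$ [17,19]. The function $e$ is analytic for $\gamma>0$, increasing and concave, with $0<e\le\min(\gamma,\pi^2/3)$.

Since $E_0$ is concave in $c$, the derivative $\partial_cE_0/N$ converges locally uniformly. Hence $E_{\rm int}/N=c\,\partial_cE_0/N\to n^2\gamma e'$. We define

$$
g_2=e'(\gamma),\qquad D=\frac{2e(\gamma)-\gamma e'(\gamma)}{\gamma}. \tag{4}
$$

These are the local pair correlation [10] and the inverse magnon mass $m/m^*$ [9]. Both arise independently in our proof.

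We call an atom in $|-\rangle$ a magnon. Every bosonic state can be written as

$$
\Psi=\Psi_0\sum_{M=0}^N\binom NM^{-1/2}\sum_{|I|=M}F_M(x_I;x_{I^c})\,|I\rangle, \tag{5}
$$

where the atoms in the set $I$ are the magnons, and $F_M$ is symmetric within each group of variables. Let $\langle\cdot\rangle$ be the average with weight $\mu=\Psi_0^2$, and let $\|F\|^2=\langle|F|^2\rangle$. Set

$$
\mathcal E(G,F)=\langle\nabla G^*\cdot\nabla F\rangle,\qquad B_{ab}(G,F)=L\langle\delta(x_a-x_b)G^*F\rangle,
$$

and $\mathcal E(F)=\mathcal E(F,F)$. Then $\|\Psi\|^2=\sum_M\|F_M\|^2$, and $H_c-E_0$ has the quadratic form $\sum_M\mathcal E(F_M)$.

The operator $V$ creates two magnons, removes two, or exchanges a magnon with another atom at the same position. Counting these processes gives the form of $K_N=L^2(H-E_0)$:

$$
\begin{aligned}
K_N(G,F)=\sum_M\Big\{&L^2\mathcal E(G_M,F_M)-\frac\kappa2\,\frac{M(N-M)}{L}B_{M,M+1}(G_M,F_M)\\
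&-\frac\kappa2\beta_M\big[B_{M+1,M+2}(G_{M+2},F_M)+B_{M+1,M+2}(G_M,F_{M+2})\big]\Big\},
\end{aligned} \tag{6}
$$

with $\beta_M=\sqrt{(M+1)(M+2)(N-M)(N-M-1)}/2L$. No approximation has been made.

## III. Interaction quench dynamics

### A. Quench to the immiscible regime

Let $\mathcal F$ be the bosonic Fock space over the unit circle, with plane-wave modes $a_p$, $p\in\mathbb Z$. Let $\mathcal F_0$ be the span of its occupation-number states. For $\varphi=(\varphi_M)\in\mathcal F_0$, define $J_N\varphi$ as the state (5) with $F_M=\varphi_M(\xi_1,\dots,\xi_M)$, where $\xi_j=x_j/L$. The limiting Hamiltonian is

$$
K=\sum_p\Big[(\epsilon_p-u)a_p^\dagger a_p-\frac u2\big(a_p^\dagger a_{-p}^\dagger+a_pa_{-p}\big)\Big],\qquad \epsilon_p=D(2\pi p)^2,\quad u=\frac{\kappa ng_2}{2}. \tag{7}
$$

**Theorem 1.** *In the limit (2), for all real $\kappa$ and $\tau$ and every $\varphi\in\mathcal F_0$,*

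$$
\lim_{N\to\infty}\big\|e^{iE_0t}\Psi(t)-J_N\varphi\big\|=\big\|e^{-iK\tau}|0\rangle-\varphi\big\|. \tag{8}
$$

Since $\mathcal F_0$ is dense, the right side can be made arbitrarily small. Thus $K$ determines the whole MB wavefunction.

The mechanism is a separation of scales. Density excitations cost an energy of order $1/L$, while magnons cost $1/L^2$. The spatial correlations therefore stay those of $\Psi_0$, and they reduce both the mobility of a magnon and the probability of a contact.

For $X_p=a_p+a_{-p}^\dagger$ and $Y_p=a_p-a_{-p}^\dagger$, Eq. (7) gives

$$
i\dot X_p=\epsilon_pY_p,\qquad i\dot Y_p=(\epsilon_p-2u)X_p. \tag{9}
$$

The frequencies are $\omega_p^2=\epsilon_p(\epsilon_p-2u)$. In physical units, with $k=2\pi p/L$,

$$
(\hbar\omega_k)^2=D\frac{\hbar^2k^2}{2m}\Big(D\frac{\hbar^2k^2}{2m}-g_2\,n\,\delta g\Big). \tag{10}
$$

MF theory [4,6] corresponds to $D=g_2=1$. For $\delta g>0$, the growth rate is largest at $k_{\max}^2=mg_2n\,\delta g/(D\hbar^2)$, where it equals $\Gamma=g_2n\,\delta g/2\hbar$.

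**Corollary.** *For every $\gamma>0$,*

$$
\frac{k_{\max}}{k_{\max}^{\rm MF}}=\sqrt{\frac{g_2}{D}}=\lim_{N\to\infty}\sqrt{\frac{E_{\rm int}}{E_{\rm int}+2E_{\rm kin}}}<1,\qquad \frac{\Gamma}{\Gamma^{\rm MF}}=g_2<1. \tag{11}
$$

Only the strict inequalities remain to be checked. A bounded, nonconstant analytic function cannot be linear on an interval. Concavity and $e(0)=0$ then give $0<e'<e/\gamma\le1$, so $g_2<1$ and $g_2<D$.

On the ring, the fastest allowed mode is one of the two neighbors of $k_{\max}$. This distinction disappears for large $\kappa$, when many filaments fit.

The known expansions $e\simeq\gamma-4\gamma^{3/2}/3\pi$ and $e\simeq(\pi^2/3)(1-4/\gamma)$ [17] give

$$
\frac{k_{\max}}{k_{\max}^{\rm MF}}\simeq1-\frac{2\sqrt\gamma}{3\pi}\quad(\gamma\ll1),\qquad \frac{k_{\max}}{k_{\max}^{\rm MF}}\simeq\sqrt{\frac2\gamma}\quad(\gamma\gg1). \tag{12}
$$

The second limit can be checked independently. At strong coupling the gas maps onto an XXZ chain with anisotropy $2g_{AB}/g-1$ [12]. Its spin waves are most unstable at $k^2\simeq2n^2\delta g/g$, in agreement with Eq. (12).

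An unstable mode exists exactly when $\kappa>4\pi^2D/(ng_2)$, whereas the MF condition is $\kappa>4\pi^2/n$. Between these values MF theory predicts demixing, but no mode of the MB system grows exponentially. Ref. [6] reports a similar contrast for ten atoms.

For 100 atoms, Ref. [6] finds the wavenumber ratio $0.72/1.09\approx0.66$. The central density there corresponds to $\gamma\approx0.3$, for which Eq. (12) gives about $0.9$. That quench starts from $g_{AB}=0$ in a trap and lies outside our hypotheses, so we claim no quantitative agreement with it.

### B. Single-shot images

A single shot records the position and species of each atom. Let $n_p^\sigma=\sum_{j\in\sigma}e^{-2\pi ip\xi_j}$ be the Fourier components of the recorded density of species $\sigma$.

**Theorem 2.** *In the limit (2), jointly for any finite set of $p>0$,*

$$
N^{-1/2}(n_p^A,\,n_p^B)\to\tfrac12(Z_p,\,-Z_p)
$$

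*in distribution. The $Z_p$ are independent, centered, circular complex Gaussian variables with mean square modulus*

$$
S_p(\tau)=1+2u\,\epsilon_p\,\frac{\sin^2\omega_p\tau}{\omega_p^2}. \tag{13}
$$

*The imbalance $(N_A-N_B)/\sqrt N$ tends to an independent standard normal variable.*

The two species therefore form perfectly anticorrelated patterns, whose position varies randomly from shot to shot.

Now form images with a band-limited point spread function $L^{-1}\sum_{|p|\le p_0}W_pe^{2\pi ipx/L}$. Let $\mathcal V^\sigma$ be the spatially integrated sample variance of these images, as in Ref. [6]. It is a continuous function of finitely many Fourier components. Taking $N\to\infty$ and then the number of shots to infinity, we obtain

$$
\mathcal V^A,\ \mathcal V^B\to\frac n4\sum_{|p|\le p_0}|W_p|^2S_p(\tau) \tag{14}
$$

in probability, with $S_0=1$.

At $k_{\max}$, Eq. (13) reduces to $S=\cosh2\Gamma t$. The growth rate of the variance thus measures $g_2$, and the peak position then measures $D$. Together they give the equation of state, $e=\gamma(D+g_2)/2$.

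### C. Correlation dynamics

In the limiting state, each pair of modes $\pm p$ is a two-mode squeezed vacuum with occupation $\bar n_p=u^2\sin^2(\omega_p\tau)/\omega_p^2$. Its largest Schmidt weight is $\lambda_1=1/(1+\bar n_p)$. Comparison with Eq. (13) gives, for $u\ne0$,

$$
1-\lambda_1=\frac{S_p-1}{S_p-1+2\epsilon_p/u}. \tag{15}
$$

At $k_{\max}$ this equals $(S-1)/(S+1)=\tanh^2\Gamma t$. The single-shot variance therefore fixes the entanglement of each magnon pair. Ref. [6] observed a related resemblance for the entanglement between the species. That is a different bipartition, which we do not treat.

## IV. Conclusions

We have derived the onset of phase separation from the Schrödinger equation of a binary Bose gas at arbitrary fixed coupling. Correlations lengthen the filaments and slow their growth by the exact factors (11), and Theorem 2 gives the resulting image statistics.

The theorems concern a homogeneous ring with $g_{AA}=g_{BB}$ near the threshold. They cover any fixed amplification of the initial quantum noise, but not its saturation into fully separated domains. Natural next steps are the inclusion of a trap and of unequal intraspecies couplings. For the saturated stage we expect, but have not proved, a Landau-Lifshitz equation with the same coefficients $D$ and $g_2$.

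## Appendix A: Excitation gap

Throughout the appendices $N$ is large, and $C$ denotes constants independent of $N$.

Starting at atom 1, list the positions around the ring as $z_0=x_1\le z_1\le\dots\le z_N=z_0+L$. The gaps $r_j=z_j-z_{j-1}$ range over a simplex $\Sigma$. A translation-invariant function that is symmetric in atoms $2,\dots,N$ is a function on $\Sigma$.

For any $h\in H^1(\Sigma)$, we define the mean, norm, variance and $\mathcal E(h)$ using the normalized weight $\Psi_0^2$ and the derivatives in $z_0,\dots,z_{N-1}$. We write $\nu(h)=\langle\delta(r_1)h\rangle$, giving the delta function full weight on the face $r_1=0$. The weight and $\mathcal E$ are invariant under cyclic shifts of the gaps.

**Lemma 1.** *$\operatorname{Var}h\le CL\,\mathcal E(h)$ for all $h\in H^1(\Sigma)$, and also for all fully symmetric functions of the $N$ positions.*

*Proof.* Put $\tilde L=L+2N/c$ and $\Delta=4\pi^2(N-1)/\tilde L^2\ge1/CL$. We first show that a Bethe state of momentum $P$ that is not a boost of $\Psi_0$ has energy at least $E_0+P^2/N+\Delta$.

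Subtract their means from the $k_j$ and from the $I_j$. This preserves Eq. (3) and lowers the energy by $P^2/N$. With the superscript $0$ denoting the ground state, define

$$
d_j=k_j-k_j^0,\qquad \Lambda_i=\sum_{j>i}d_j,\qquad Q_i=\sum_{j>i}(I_j-I_j^0).
$$

Then $\Lambda_0=\Lambda_N=0$. The integers $s_l=I_{l+1}-I_l-1$ are nonnegative and not all zero, so

$$
Q_i=\sum_ls_l\frac{\min(i,l)[N-\max(i,l)]}{N}\ge0,\qquad \sum_iQ_i=\sum_ls_l\frac{l(N-l)}2\ge\frac{N-1}2.
$$

Sum Eq. (3) over $j>i$ for both states and subtract. Since $\theta$ is odd, and concave on the positive axis,

$$
2\pi Q_i\le L\Lambda_i+\sum_{j>i\ge l}\theta'(k_j^0-k_l^0)(d_j-d_l)\le L\Lambda_i+\frac{2N}c(\Lambda_i-\Lambda_*),
$$

where $\Lambda_*=\min_j\Lambda_j$. For the last step, insert $d_j=\Lambda_{j-1}-\Lambda_j$ and sum by parts. The weights $\theta'$ lie in $(0,2/c]$ and decrease as $j$ or $l$ moves away from $i$. Hence each $\Lambda_j-\Lambda_*$ with $j\ne i$ has a nonpositive coefficient.

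Choosing $i$ at the minimum gives $\Lambda_*=0$, and therefore $\Lambda_i\ge2\pi Q_i/\tilde L$. Equation (3) also gives $k_{i+1}^0-k_i^0\ge2\pi/\tilde L$. Thus

$$
\sum_jk_j^2-E_0\ge2\sum_jk_j^0d_j=2\sum_i\Lambda_i(k_{i+1}^0-k_i^0)\ge\Delta.
$$

A nontrivial boost costs at least $4\pi^2N/L^2\ge\Delta$. Completeness now proves the lemma for symmetric functions.

On $\Sigma$, it suffices to treat $h$ with zero mean that acquires a factor $e^{-2\pi ip/N}$ under the cyclic shift, where $0\le p<N$. The function

$$
\exp\Big(\frac{2\pi ip}{NL}\sum_{j=0}^{N-1}z_j\Big)\,h\,\Psi_0
$$

is invariant under $(z_0,\dots,z_{N-1})\mapsto(z_1,\dots,z_N)$. It therefore defines a bosonic state of momentum $P=2\pi p/L$, orthogonal to $\Psi_0$ and all its boosts. Its energy is $E_0+P^2/N+\mathcal E(h)/\|h\|^2$, so $\mathcal E(h)\ge\Delta\|h\|^2$. ∎

In particular, for $\rho_p=N^{-1}\sum_je^{2\pi ip\xi_j}$ with fixed $p\ne0$,

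$$
\|\rho_p\|\le C/N. \tag{A1}
$$

By symmetry, $\langle\prod_{a\le M}e^{2\pi ip_a\xi_a}\rangle=\langle\prod_a\rho_{p_a}\rangle+O(1/N)$ for fixed $M$. Hence $\xi_1,\dots,\xi_M$ become independent and uniform, and $J_N$ asymptotically preserves inner products.

## Appendix B: Ground-state inequalities

We use the corrector method of homogenization theory [20]. Here the corrector is explicit, and it is related to the Dunkl operators of the delta-interacting gas [21].

Let $v_a=\partial_a\ln\Psi_0$, and let $b$ be the 1-periodic function with $b(s)=\frac12-s$ on $(0,1)$. Define

$$
\chi_a=\frac1N\sum_{j\ne a}b(\xi_a-\xi_j)-\frac{v_a}{cN},\qquad y_a=\xi_a+\chi_a,\qquad \boldsymbol\alpha_a=L\nabla y_a.
$$

We denote the components of $\boldsymbol\alpha_a$ by $\alpha_{ab}$.

**Lemma 2.** *The function $\chi_a$ is Lipschitz, and*

$$
\langle\boldsymbol\alpha_a\cdot\nabla F\rangle=0\quad\text{for all periodic }F\in H^1. \tag{B1}
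$$

*Moreover, $\|\boldsymbol\alpha_a\|^2=\langle\alpha_{aa}\rangle\to D$ and $\|\chi_a\|^2\le C/L$.*

*Proof.* Within each ordering of the atoms,

$$
y_a=N^{-1}\sum_j\xi_j-\frac{v_a}{cN}+\text{const}.
$$

Let $\ell=\ln\Psi_0$. Differentiating $\nabla^2\ell+|\nabla\ell|^2=-E_0$ gives $\nabla\cdot(\mu\nabla v_a)=0$. Translation invariance gives the same equation for $\sum_j\xi_j$.

Near a plane $r=x_j-x_i=0$, the function $\ell$ is even in $r$, with $\partial_r\ell=\pm c/2$ at $r=0^\pm$. So $v_j$ and $v_i$ jump by $c$ and $-c$, and the jumps of $b$ cancel these. The tangential derivatives of $\partial_r\ell$ vanish on the plane, and $\partial_r^2\ell$ is even. Hence $\partial_ry_a$ is also continuous, and Gauss's theorem gives Eq. (B1).

Taking $F=\chi_a$ in Eq. (B1) yields

$$
\|\boldsymbol\alpha_a\|^2=\langle\alpha_{aa}\rangle=1-L^2\mathcal E(\chi_a).
$$

Since $\chi_a$ is translation invariant and odd under reflection, Lemma 1 gives $\|\chi_a\|^2\le C/L$.

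Finally, $\alpha_{aa}=1/N-\partial_av_a/cn$ within each ordering. Including the jumps of $v_a$,

$$
0=\int\partial_a(\mu v_a)=\langle\partial_av_a\rangle+2\langle v_a^2\rangle+c\sum_{j\ne a}\langle\delta(x_a-x_j)\rangle.
$$

Therefore $\langle\alpha_{aa}\rangle=1/N+(2E_{\rm kin}+E_{\rm int})/(cnN)\to D$. ∎

**Lemma 3.** *Everywhere on $\Sigma$,*

$$
(\partial_{z_1}-\partial_{z_0})\ln\Psi_0\le\frac{2c}{2+cr_1}.
$$

*Proof.* On the strip $0\le r=x_2-x_1\le L$, set $\eta=N(y_2-y_1)$. It equals $0$ at $r=0$ and $N$ at $r=L$. When $j$ atoms lie between $x_1$ and $x_2$,

$$
\eta=j+1-(v_2-v_1)/c.
$$

The function $\lambda(r)=cr/(2+cr)$ is increasing and solves $\lambda''+c(1-\lambda)\lambda'=0$. Let $F=\max(\lambda-\eta,0)$. It vanishes on both edges of the strip, so Eq. (B1) applies and gives

$$
\mathcal E(F)=\langle\nabla F\cdot\nabla\lambda\rangle=-2\big\langle F\,[\lambda''+(v_2-v_1)\lambda']\big\rangle.
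$$

Where $F>0$, we have $v_2-v_1\ge c(1-\eta)\ge c(1-\lambda)$, so the bracket is nonnegative. Thus $F=0$ and $\eta\ge\lambda$. The case $j=0$ is the claim. ∎

**Lemma 4.** *For $h\in H^1(\Sigma)$:*

*(a) $\nu(|h|^2)\le C[\|h\|^2+\mathcal E(h)]$.*

*(b) If $h$ vanishes on one face of $\Sigma$, then $\|h\|^2\le C\mathcal E(h)$.*

*Proof.* Keep $N$ and $c$ fixed and vary the length. Dilating the ground state shows that $LE_0(L)$ is nonincreasing and $L^2E_0(L)$ is nondecreasing. Since $E_0/L$ has a positive limit, for fixed $a>0$ we have

$$
E_0(L)-E_0(L+a)\le C,\qquad E_0(L-a)-E_0(L)\ge1/C. \tag{B2}
$$

The energy of $\Psi=h\Psi_0$ on $\Sigma$ is

$$
\int_\Sigma\Big[|\nabla\Psi|^2+c\sum_j\delta(r_j)|\Psi|^2\Big]=E_0(L)\|h\|^2+\mathcal E(h). \tag{B3}
$$

(a) Let $\phi$ be the ground state for length $L+2/c$, evaluated at the gaps $(r_1+2/c,r_2,\dots,r_N)$. It is positive and solves $-\nabla^2\phi=E_0(L+2/c)\phi$. On each face $r_j=0$ with $j\ne1$, it satisfies $(\partial_{z_j}-\partial_{z_{j-1}})\ln\phi=c$. On the face $r_1=0$, this derivative is at most $c/2$ by Lemma 3.

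Insert $|\nabla\Psi|^2\ge\nabla\phi\cdot\nabla(|\Psi|^2/\phi)$ into Eq. (B3) and integrate by parts. The result is

$$
E_0(L)\|h\|^2+\mathcal E(h)\ge E_0(L+2/c)\|h\|^2+\tfrac c2\,\nu(|h|^2).
$$

Equation (B2) then gives (a).

(b) By cyclic symmetry we may take the face $r_1=0$. Let $\partial=(\partial_{z_1}-\partial_{z_0})/2$. Every point of $\Sigma$ lies on a segment in this direction that starts on that face. The integral of $\partial(e^{-2cr_1}\mu|h|^2)$ along each segment is nonnegative, and $\partial\ln\mu\le c$ by Lemma 3. Hence

$$
c\,\langle e^{-2cr_1}|h|^2\rangle\le2\langle e^{-2cr_1}|h||\partial h|\rangle,
$$

which implies $\langle e^{-2cr_1}|h|^2\rangle\le C\mathcal E(h)$.

To control large gaps, choose a smooth cutoff $\zeta(r_1)$ equal to $0$ for $r_1\le1$ and to $1$ for $r_1\ge2$. After the shift $r_1\to r_1-1$, the function $\zeta h\Psi_0$ is a trial state for length $L-1$, with unchanged energy. Equations (B2) and (B3) give

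$$
\|\zeta h\|^2\le C\mathcal E(\zeta h)\le C\mathcal E(h)+C\langle e^{-2cr_1}|h|^2\rangle.
$$

The two bounds together prove (b). ∎

## Appendix C: Long-wavelength limit

**Lemma 5.** *Let $F\in H^1$ have any symmetry, and put $f=\|F\|$ and $q=L^2\mathcal E(F)$.*

*(a) $B_{12}(F,F)\le C(f^2+f\sqrt q+q/N)$.*

*(b) Suppose that $f$ and $q$ stay bounded as $N\to\infty$. Suppose also that, for a continuous periodic function $\Theta$ and all $p$,*

$$
\langle e^{2\pi ip(\xi_2-\xi_1)}F\rangle\to\int_0^1e^{2\pi ips}\Theta(s)\,ds.
$$

*Then $B_{12}(1,F)\to g_2\Theta(0)$.*

*Proof.* We may assume that $F$ is translation invariant and symmetric in atoms $3,\dots,N$. For (b), average $F$ over these operations. For (a), replace $F$ by the square root of the average of $|F|^2$. Neither step increases $f$ or $q$, or changes the quantities in question.

For $1\le k\le N-1$, let $h_k$ be the function on $\Sigma$ obtained from $F$ by placing atom 2 at $z_k$. Under $\mu$, the rank $k$ is uniform and independent of the gaps. Therefore

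$$
\sum_k\|h_k\|^2=(N-1)f^2,\qquad \sum_k\mathcal E(h_k)\le\frac{Cq}N,\qquad B_{12}(1,F)=\frac{L\,\nu(h_1)}{N-1}.
$$

The difference $h_{k+1}-h_k$ vanishes on the face $r_{k+1}=0$. Lemma 4(b) thus gives

$$
\sum_k\|h_{k+1}-h_k\|^2\le Cq/N. \tag{C1}
$$

For any vectors $w_1,\dots,w_{N-1}$, telescoping $\|w_1\|^2-\|w_k\|^2$ and averaging over $k$ gives

$$
\|w_1\|^2\le\frac{\sum_k\|w_k\|^2}{N-1}+2\Big(\sum_k\|w_k\|^2\sum_k\|w_{k+1}-w_k\|^2\Big)^{1/2}. \tag{C2}
$$

With $w_k=h_k$, this yields $\|h_1\|^2\le f^2+Cf\sqrt q$. Lemma 4(a) then proves (a).

For (b), take $w_k=h_k-\langle h_k\rangle$. Lemma 1 gives $\sum_k\|w_k\|^2\le C$, so Eq. (C2) gives $\|w_1\|^2\le CN^{-1/2}$. Also

$$
\frac{L\,\nu(1)}{N-1}=B_{12}(1,1)=\frac{LE_{\rm int}}{cN(N-1)}\to g_2.
$$

By Lemma 4(a), $|\nu(w_1)|^2\le\nu(1)\nu(|w_1|^2)\to0$. Hence $B_{12}(1,F)=g_2\langle h_1\rangle+o(1)$.

It remains to identify $\langle h_1\rangle$. Equation (C1) implies $|\langle h_k\rangle-\langle h_l\rangle|\le C\sqrt{|k-l|/N}$. The profiles $k/N\mapsto\langle h_k\rangle$ are thus bounded and equicontinuous. The variable $(z_k-z_0)/L$ has mean $k/N$ by cyclic symmetry, and variance at most $C/L$ by Lemma 1. Consequently

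$$
\langle e^{2\pi ip(\xi_2-\xi_1)}F\rangle=\frac1{N-1}\sum_ke^{2\pi ipk/N}\langle h_k\rangle+o(1).
$$

Every uniform limit of the profiles has the Fourier coefficients of $\Theta$. Therefore $\langle h_1\rangle\to\Theta(0)$. ∎

For a trigonometric polynomial $\psi(\xi_1,\dots,\xi_R)$, define the corrected function

$$
\psi^\sharp=\psi+\sum_a\chi_a\,\partial_a\psi,
$$

where derivatives of $\psi$ refer to the variables $\xi$. With $\mathbf e_b$ the coordinate unit vectors,

$$
L\nabla\psi^\sharp=\sum_a(\partial_a\psi)\,\boldsymbol\alpha_a+\sum_{a,b}\chi_a(\partial_a\partial_b\psi)\,\mathbf e_b. \tag{C3}
$$

By Lemma 2, $\|\psi^\sharp-\psi\|\to0$ and $L^2\mathcal E(\psi^\sharp)\le C$.

**Lemma 6.** *Fix $R$. Suppose that $\|F\|^2+L^2\mathcal E(F)\le C$, and that $\langle\psi^*F\rangle\to\int\psi^*\Phi$ for all such $\psi$, with $\Phi\in L^2$. Then, for distinct $a,b\le R$:*

*(a) $D\int|\partial_a\Phi|^2\le\liminf L^2\mathcal E(F)$.*

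*(b) $L^2\mathcal E(\psi^\sharp,F)\to D\int\nabla\psi^*\cdot\nabla\Phi$.*

*(c) $B_{ab}(\psi^\sharp,F)\to g_2\int\delta(\xi_a-\xi_b)\,\psi^*\Phi$.*

*Proof.* Let $G$ obey the same bound as $F$. The function $\alpha_{aa}$ is translation invariant and symmetric in the other atoms, so in $\langle\alpha_{aa}G\rangle$ we may average $G$ accordingly. Lemmas 1 and 2 then give

$$
\langle\alpha_{aa}G\rangle=D\langle G\rangle+o(1).
$$

For $b\ne a$, symmetry gives $\|\alpha_{ab}\|^2\le\|\boldsymbol\alpha_a\|^2/(N-1)\to0$. Applying Eq. (B1) to $\psi^*F$, we find

$$
\langle\psi^*\boldsymbol\alpha_a\cdot L\nabla F\rangle=-\sum_b\langle(\partial_b\psi^*)\alpha_{ab}F\rangle\to-D\int(\partial_a\psi^*)\Phi. \tag{C4}
$$

Next, $\boldsymbol\alpha_a=\mathbf e_a+L\nabla\chi_a$ gives

$$
\|\psi\boldsymbol\alpha_a\|^2=\langle|\psi|^2\alpha_{aa}\rangle+\langle|\psi|^2\boldsymbol\alpha_a\cdot L\nabla\chi_a\rangle\to D\int|\psi|^2.
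$$

The last average vanishes in the limit by Eq. (C4) with $F=\chi_a$. The Cauchy-Schwarz inequality in Eq. (C4) now proves (a). Equations (C3) and (C4) prove (b).

For (c), Lemma 5(a) allows us to replace $\psi^\sharp$ by $\psi$. We then apply Lemma 5(b) to $\psi^*F$, with

$$
\Theta(s)=\int\delta(\xi_b-\xi_a-s)\,\psi^*\Phi.
$$

This function is continuous because $\Phi\in H^1$. ∎

## Appendix D: Convergence of the dynamics

We say that bounded states $F^N$ converge weakly to $\Phi\in\mathcal F$ if $\langle J_N\varphi|F^N\rangle\to\langle\varphi|\Phi\rangle$ for all $\varphi\in\mathcal F_0$. They converge strongly if their norms also converge to $\|\Phi\|$. This is the standard notion for varying Hilbert spaces [22]. Every bounded sequence has a weakly convergent subsequence.

**Initial state.** The initial spatial state is the ground state for $c'=g/2$. Its excess energy with respect to $H_c$ is, by concavity, at most

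$$
(c-c')\,[\partial_cE_0(c')-\partial_cE_0(c)]=O(L^{-2})\,o(N)=o(1/L).
$$

By Lemma 1, its overlap with $\Psi_0$ tends to one. Thus $\Psi(0)\to|0\rangle$ strongly.

**The operator $K$.** A Bogoliubov rotation with angles $\vartheta_p=O(p^{-2})$ diagonalizes all but finitely many modes of Eq. (7), and produces a finite constant. The remaining modes form a finite quadratic Hamiltonian. Hence $K$ is essentially self-adjoint on the span $\mathcal C$ of the rotated occupation-number states. Since $\sum p^2\vartheta_p^2<\infty$, each $\varphi\in\mathcal C$ satisfies

$$
\sum_MM^j\|\varphi_M\|_{H^1}^2<\infty\quad\text{for all }j\ge0. \tag{D1}
$$

**Energy bound.** Neither $K$ nor, uniformly in $N$, $K_N$ need be bounded below. We therefore use a weighted estimate. Fix $\Xi\in\mathcal F_0$ and $z=\pm i$, and set

$$
F=(K_N-z)^{-1}J_N\Xi,\qquad f_M=\|F_M\|,\qquad q_M=L^2\mathcal E(F_M).
$$

Then $\sum f_M^2\le C$. For any $\varepsilon>0$ and large $N$, the matrix element of $V$ between the components $M$ and $M'\in\{M,M\pm2\}$ is at most $U_M+U_{M'}$ in modulus, where

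$$
U_M=\varepsilon q_M+C_\varepsilon(M+1)^2f_M^2.
$$

To see this, choose $\varepsilon'$ small compared with $\varepsilon$. For $M\le\varepsilon'N$, use Lemma 5(a) and the fact that the coefficients of $V$ in Eq. (6) are at most $n(M+2)$. For $M>\varepsilon'N$, use $\sum_{i<j}\delta(x_i-x_j)\le H_c/2c$. This gives the bound $C(Nf_M^2+q_M/L^2)$ for each component, which suffices because $N<M/\varepsilon'$.

Test the resolvent equation with $G_M=(M+1)^{-2}F_M$ and take real parts. The weights of coupled components are comparable, so

$$
\sum_M\frac{q_M}{(M+1)^2}\le C+C\sum_M\frac{U_M}{(M+1)^2}.
$$

For small $\varepsilon$, we conclude that

$$
\sum_M(M+1)^{-2}q_M\le C. \tag{D2}
$$

**Resolvents.** Let $\Phi$ be a weak limit of $F$ along a subsequence. By Eq. (D2), Lemma 6 applies to each $F_M$, with $R=M+2$. The limit does not depend on the two extra variables, by Eq. (A1) and the symmetry of $F_M$. Lemma 6(a) and Eq. (D2) give

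$$
\sum_M(M+1)^{-3}\|\Phi_M\|_{H^1}^2<\infty. \tag{D3}
$$

For $\varphi\in\mathcal F_0$, insert $G_M=\varphi_M^\sharp$ into Eq. (6). This function has the required permutation symmetry. The coefficients obey

$$
\frac{M(N-M)}L\to nM,\qquad \beta_M\to\frac n2\sqrt{(M+1)(M+2)}.
$$

By Lemma 6(b) and (c), the terms of Eq. (6) converge to the kinetic, number and pairing terms of Eq. (7). Hence

$$
K(\varphi,\Phi)=\langle\varphi|z\Phi+\Xi\rangle.
$$

The coefficients of this form grow only polynomially in $M$, and the pairing term is bounded by the $H^1$ trace inequality. By Eqs. (D1) and (D3), the identity extends to all $\varphi\in\mathcal C$. Since $\mathcal C$ is a core, $\Phi=(K-z)^{-1}\Xi$. In particular, the limit does not depend on the subsequence.

The identity $\|F\|^2=\operatorname{Im}\langle J_N\Xi|F\rangle/\operatorname{Im}z$, together with its counterpart for $K$, shows that the convergence is strong.

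**Proof of Theorem 1.** By density, $(K_N\mp i)^{-1}$ maps every strongly convergent sequence to one that converges strongly to the corresponding resolvent of $K$ applied to the limit. The Stone-Weierstrass theorem extends this to continuous functions of $K_N$ that vanish at infinity. A spectral cutoff extends it to bounded continuous functions. Hence

$$
e^{iE_0t}\Psi(t)=e^{-iK_N\tau}\Psi(0)\to e^{-iK\tau}|0\rangle
$$

strongly. Expanding the squared norm gives Eq. (8). ∎

**Proof of Theorem 2.** For a real trigonometric polynomial $w$, put $s_N=N^{-1/2}\sum_j\sigma_j^zw(\xi_j)$. This operator is diagonal in the measured basis. Acting on the $M$-magnon component of $J_N\varphi$, its raising part gives $\sqrt{1-M/N}\,J_Na^\dagger(w)\varphi_M$. Its lowering part gives

$$
\sqrt{\frac M{N(N-M+1)}}\;\sum_{j\ge M}w(\xi_j)\,\varphi_M(\xi_1,\dots,\xi_{M-1},\xi_j).
$$

By Eq. (A1), this converges strongly to $a(w)\varphi_M$. Since $\mathcal F_0$ is a core for $a(w)+a^\dagger(w)$, the resolvents of $s_N$ converge strongly. The operators $e^{is_N}$ then converge as in the preceding proof.

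By Theorem 1, the characteristic function of $s_N$ in $\Psi(t)$ tends to that of $a(w)+a^\dagger(w)$ in $e^{-iK\tau}|0\rangle$. Equation (9) gives

$$
X_p(\tau)=X_p\cos\omega_p\tau-i\epsilon_pY_p\,\frac{\sin\omega_p\tau}{\omega_p}.
$$

The limit is therefore $\exp(-\frac12\sum_pS_p|w_p|^2)$, where $w_p$ are the Fourier coefficients of $w$ and $S_p$ is given by Eq. (13). Since $w$ is arbitrary, this determines the joint limiting law of $N^{-1/2}(n_p^A-n_p^B)$.

For the total density, Eq. (A1) gives $\|\sqrt N\rho_pJ_N\varphi\|\to0$ when $p\ne0$. By Theorem 1, $N^{-1/2}(n_p^A+n_p^B)\to0$ in probability, which completes the proof. ∎
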